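\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\th{\theta}
\def\vt{\vartheta}
\def\om{\omega}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Gradient growth for the quasi-geostrophic equation]
{Upper and lower bounds on gradient growth for the critical $2D$ dissipative quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth periodic solutions of the critical dissipative quasi-geostrophic equation satisfy $\|\nabla\th\|_\infty\le\|\nabla\th_0\|_\infty e^{\lambda M}$, where $M=\|\th_0\|_\infty$ and $\lambda=0.6627\ldots$ is the Laplace limit. No preserved modulus of continuity gives a smaller exponent. We also construct solutions whose gradient grows by the factor $M(\log M)^{-C}$.
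\end{abstract}
\maketitle

\section{Introduction and main results}

The quasi-geostrophic equation is a standard model for the creation of small scales in a fluid. With critical dissipation its solutions stay smooth, but it is not known how steep they can become. This paper deals with that question. The equation is
\begin{equation}\label{sqg}
\th_t=u\cdot\nabla\th-\Lambda\th,\qquad u=(-R_2\th,R_1\th),
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $R_j$ is the Riesz transform with kernel $x_j/(2\pi|x|^3)$. The initial data $\th_0$ are smooth, non-constant, and periodic with respect to a square lattice of arbitrary size. We study the largest possible amplification of the gradient,
$$
\Gamma(M)=\sup\left\{\frac{\|\nabla\th(\cdot,t)\|_\infty}{\|\nabla\th_0\|_\infty}\;:\;t\ge0,\ \|\th_0\|_\infty\le M\right\}.
$$

Kiselev, Nazarov and Volberg \cite{KNV} proved global well-posedness with the bound $\Gamma(M)\le C\exp\exp(CM)$, whose sharpness they left open. Global regularity was obtained independently in \cite{CaV}, and later proofs appear in \cite{KN,CV,CTV,Cas}. For Schwartz data, Choi \cite{Ch} replaced the double exponential by $C\exp(CM^\gamma)$ for every $\gamma>1$. The best earlier bound we know of is $Ce^{CM}$ with unspecified constants. It can be read off from the moduli of continuity of Dabkowski, Kiselev, Silvestre and Vicol \cite[Section 3]{DKSV} (see also \cite{XZ}). Examples of growth are known for the equation without dissipation (see, e.g., \cite{HK,DEJ}), but we are not aware of a quantitative lower bound for $\Gamma(M)$.

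Let $p=1.5088\ldots$ be the positive root of
\begin{equation}\label{p}
p\,\arsinh p=\sqrt{1+p^2},\qquad\text{and let}\quad\lambda=\frac1p=0.6627\ldots
\end{equation}
The number $\lambda$ is known in celestial mechanics as the Laplace limit.

\begin{thm}\label{upper}
Let $M=\|\th_0\|_\infty$. The global smooth solution of \eqref{sqg} satisfies
\begin{equation}\label{mainest}
\|\nabla\th(\cdot,t)\|_\infty\le e^{\lambda M}\left(\frac1{\|\nabla\th_0\|_\infty}+\frac t{16(M+2)}\right)^{-1}
\end{equation}
for all $t\ge0$. In particular, $\Gamma(M)\le e^{\lambda M}<2^M$ for every $M>0$.
\end{thm}

The proof uses the non-local maximum principle of \cite{KNV}. Kiselev \cite{K} discovered that a part of the flow term can be absorbed by a part of the dissipation discarded in \cite{KNV}; this idea also underlies \cite{DKSV,XZ}. We carry out the absorption without loss, by writing both terms as integrals of one non-negative function against one kernel. The resulting inequality is satisfied by a multiple of the Lambert function $W$, defined by $W(\xi)e^{W(\xi)}=\xi$. This modulus of continuity has the fastest growth that the equation allows.

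\begin{thm}\label{optimal}
The modulus of continuity $\frac2\lambda W(\xi)\sim\frac2\lambda\log\xi$ is preserved by \eqref{sqg}. Conversely, for every $\gamma>\frac2\lambda$ there is $B>0$ such that every preserved modulus of continuity $\om$ satisfies $\xi\om'(\xi)\le\gamma$ whenever $\om(\xi)\ge B$.
\end{thm}

Consequently, no choice of preserved moduli, even one depending on $M$, can lower the exponent $\lambda$ (see the end of Section \ref{sec:opt}). Our last result shows that the dependence on $M$ is a feature of the equation itself, and that it is at least linear up to logarithms.

\begin{thm}\label{lower}
There is an absolute constant $C$ such that $\Gamma(M)\ge M(\log M)^{-C}$ for all sufficiently large $M$.
\end{thm}

To prove it, we let four small vortex pairs stir a weak background in a way that forces its level lines to lengthen exponentially. Theorems \ref{upper} and \ref{lower} do not match, and the true order of $\Gamma(M)$ remains open.

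\section{Moduli of continuity}

A modulus of continuity is a non-decreasing continuous concave function $\om\not\equiv0$ on $[0,\infty)$ with $\om(0)=0$. We write $\om'$ for its right derivative. A function $f$ \emph{has} the modulus $\om$ if $|f(x)-f(y)|\le\om(|x-y|)$ for all $x,y$, and has it \emph{strictly} if the inequality is strict for $x\ne y$. We call $\om$ \emph{preserved} if every smooth periodic solution that has it at time $0$ has it at all later times. Since \eqref{sqg} is invariant under $\th(x,t)\mapsto\th(x/s,t/s)$, this property passes from $\om(\xi)$ to $\om(\xi/s)$.

Suppose that, at some moment, $\th$ has the modulus $\om$ and
$$
\th(x)-\th(y)=\om(\xi),\qquad\xi=|x-y|>0.
$$
We then call $x,y$ a \emph{touching pair}. The concave function $\om$ is touched from below at $\xi$ by a smooth function, so it is differentiable there. Moreover, $\nabla\th(x)=\nabla\th(y)=\om'(\xi)\frac{x-y}\xi$. Hence
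\begin{equation}\label{der}
\partial_t\bigl(\th(x)-\th(y)\bigr)=\om'(\xi)S_\th(x,y)-D_\th(x,y),
\end{equation}
where
$$
S_\th(x,y)=(u(x)-u(y))\cdot\frac{x-y}{|x-y|},\qquad D_\th(x,y)=\Lambda\th(x)-\Lambda\th(y).
$$

The function $W$ is a smooth unbounded modulus of continuity, with $W'=e^{-W}/(1+W)$ and $W(\xi)=\xi-\xi^2+O(\xi^3)$ near $0$. The upper bound rests on the following estimate, proved in Sections \ref{sec:der} and \ref{sec:check}.

\begin{lemma}\label{key}
If $\om=2pW$, then at every touching pair
$$
\partial_t\bigl(\th(x)-\th(y)\bigr)<-\tfrac18W'(\xi)\,\xi\om'(\xi).
$$
\end{lemma}

\section{The breakthrough scenario}

We deduce Theorem \ref{upper} from Lemma \ref{key} by the argument of \cite{KNV}, letting the modulus depend on time as in \cite{K}. Put
$$
\om_t(\xi)=2pW\Bigl(\frac\xi{s(t)}\Bigr),\qquad s(t)=s_0+\sigma t,\qquad0\le\sigma\le\frac{e^{-\lambda M}}{8(1+\lambda M)}.
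$$
We claim that if $\th_0$ has the modulus $\om_0$ strictly, then $\th(\cdot,t)$ has the modulus $\om_t$ strictly for all $t$.

First, the set of such $t$ is open. Indeed, for a unit vector $e$ we have $\th(x+\frac\xi2e)-\th(x-\frac\xi2e)=\xi e\cdot\nabla\th(x)+O(\xi^3)$. As $\om_t''(0)<0$, a smooth periodic function with modulus $\om_t$ satisfies $\|\nabla\th\|_\infty<\om_t'(0)$. This inequality persists for nearby times and handles the pairs with small $|x-y|$. The pairs with large $|x-y|$ are handled by the maximum principle $\|\th\|_\infty\le M$ (see \cite{CC}). The remaining pairs form a compact set modulo periods.

So, if the claim fails, there is a first time $t>0$ at which a touching pair appears, and there
$$
\partial_t\bigl(\th(x)-\th(y)\bigr)\ge\partial_t\om_t(\xi)=-\frac\sigma s\,\xi\om_t'(\xi).
$$
Since $\om_t(\xi)\le2M$, we have $W(\xi/s)\le\lambda M$, and thus $W'(\xi/s)\ge8\sigma$. After rescaling, Lemma \ref{key} gives
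$$
\partial_t\bigl(\th(x)-\th(y)\bigr)<-\frac{W'(\xi/s)}{8s}\,\xi\om_t'(\xi)\le-\frac\sigma s\,\xi\om_t'(\xi).
$$
This contradiction proves the claim.

Let $H=\|\nabla\th_0\|_\infty$. The data have the modulus $\min(H\xi,2M)$. By concavity, they have the modulus $\om_0$ strictly as soon as $\om_0(2M/H)>2M$. By the definition of $W$, this condition reads $s_0<2pe^{-\lambda M}/H$. We take the largest admissible $\sigma$ and let $s_0$ tend to this threshold. The bound $\|\nabla\th\|_\infty\le2p/s(t)$ then becomes \eqref{mainest} with $M+p$ in place of $M+2$. This proves Theorem \ref{upper}.

Taking $\sigma=0$ and $s_0\uparrow1$ in the claim shows that $2pW$ is preserved, which is the first assertion of Theorem \ref{optimal}.

\section{Estimate of the derivative: flow and dissipation together}\label{sec:der}

Let $\om=2pW$. After a translation and a rotation, the touching pair is $x=(\frac\xi2,0)$, $y=-x$. For $z=(z_1,z_2)$, set $z^*=(-z_1,z_2)$ and
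$$
N(z)=\frac1{2\pi}\left(\frac1{|x-z|^3}-\frac1{|y-z|^3}\right),\qquad g(z)=\om(2z_1)-\th(z)+\th(z^*).
$$
In the half-plane $z_1>0$ we have $N>0$ and $0\le g\le2\om(2z_1)$. Also $g(z)=O(|z-x|^2)$, because $g$ attains its minimum $0$ at $x$.

Since $N$ is odd in $z_1$ and even in $z_2$, the formula for $R_2$ gives
\begin{equation}\label{S}
S_\th(x,y)=P.V.\int_{z_1>0}z_2N(z)\bigl(\th(z)-\th(z^*)\bigr)\,dz=-\int_{z_1>0}z_2Ng\,dz.
\end{equation}

Next, $D_\th(x,y)$ is the value at $x$ of $\Lambda$ applied to $\th(z)-\th(z^*)$. This function is the difference of the odd extensions in $z_1$ of $\om(2z_1)$ and of $g$. On the first one, $\Lambda$ acts as the one-dimensional Hilbert transform of the derivative. To the second one we apply the formula $\Lambda f(x)=\frac1{2\pi}P.V.\int\frac{f(x)-f(z)}{|x-z|^3}\,dz$. We obtain
\begin{equation}\label{D}
D_\th(x,y)=\frac4{\pi\xi}\cD(\xi)+\int_{z_1>0}Ng\,dz,\qquad
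\cD(\xi)=P.V.\int_0^\infty\frac{\xi^2\om'(\eta)}{\xi^2-\eta^2}\,d\eta.
\end{equation}
Thus the derivative \eqref{der} is exactly
$$
-\frac4{\pi\xi}\cD(\xi)+\int_{z_1>0}\bigl(-\om'(\xi)z_2-1\bigr)Ng\,dz.
$$
The integrand can be positive only where $z_2<-1/\om'(\xi)$. We discard the rest and use $g\le2\om(2z_1)$.

On the line $z_2=-\frac\xi2\tau$, $\tau>0$, direct integration gives
$$
\int_0^\infty N\,dz_1=\frac4{\pi\xi^2\tau^2\sqrt{1+\tau^2}},\qquad
\int_0^\infty2z_1N\,dz_1=\frac4{\pi\xi\tau^2}.
$$
By Jensen's inequality,
$$
\int_0^\infty N\,\om(2z_1)\,dz_1\le\frac{4\,\om(\xi\sqrt{1+\tau^2})}{\pi\xi^2\tau^2\sqrt{1+\tau^2}}.
$$
We integrate in $z_2$ and substitute $\eta=1/\tau$. With $P=\frac12\xi\om'(\xi)$, the result is
\begin{equation}\label{FD}
\partial_t\bigl(\th(x)-\th(y)\bigr)\le\frac4{\pi\xi}\bigl(\cF(\xi)-\cD(\xi)\bigr),
\end{equation}
where
$$
\cF(\xi)=\int_0^P\frac{P-\eta}{\sqrt{1+\eta^2}}\;\om\bigl(\xi\sqrt{1+\eta^{-2}}\bigr)\,d\eta.
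$$
The total weight in this integral is
$$
\Phi(P)=\int_0^P\frac{P-\eta}{\sqrt{1+\eta^2}}\,d\eta=P\arsinh P-\sqrt{1+P^2}+1.
$$
The function $\Phi$ is strictly increasing, and \eqref{p} says that $\Phi(p)=1$.

\section{Checking the inequality}\label{sec:check}

We use two facts, both proved in the appendix. The first is a known representation (see \cite{KJCB}) of $W$ as an average of logarithms:
\begin{equation}\label{rep}
W(\xi)=\frac1\pi\int_0^\pi\log\Bigl(1+\frac\xi{a(\beta)}\Bigr)\,d\beta,\qquad a(\beta)=\frac\beta{\sin\beta}\,e^{-\beta\cot\beta}\ge\frac1e.
\end{equation}
The second is the inequality
\begin{equation}\label{elem}
\frac{X^2\log X}{X^2-1}\ge\log(1+X)-\frac X{(1+X)^2},\qquad X>0.
\end{equation}

Fix $\xi>0$. Write $X=\xi/a(\beta)$ and denote the average over $\beta$ by $\langle\cdot\rangle$. Put
$$
q=\xi W'(\xi)=\frac{W}{1+W}=\Bigl\langle\frac X{1+X}\Bigr\rangle\in(0,1),
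$$
where $W=W(\xi)$. Then $P=pq$ and $W=q/(1-q)$.

We begin with $\cD$. For the modulus $\log(1+\xi/a)$, partial fractions show that the integral in \eqref{D} equals $X^2\log X/(X^2-1)$. By \eqref{rep}, \eqref{elem} and the concavity of $Y\mapsto Y(1-Y)$,
\begin{equation}\label{Dlow}
\frac{\cD(\xi)}{2p}\ge W-\Bigl\langle\frac X{(1+X)^2}\Bigr\rangle\ge W-q(1-q)=qW+q^2.
\end{equation}

We turn to $\cF$. For $c\ge1$, Jensen's inequality gives
$$
W(c\xi)-W(\xi)=\Bigl\langle\log\Bigl(1+\frac{(c-1)X}{1+X}\Bigr)\Bigr\rangle\le\log\bigl(1+(c-1)q\bigr).
$$
Since $\sqrt{1+\eta^{-2}}\le1+1/\eta$, it follows that
$$
\frac{\cF(\xi)}{2p}\le\Phi(pq)W+\int_0^{pq}(pq-\eta)\log\Bigl(1+\frac q\eta\Bigr)\,d\eta=\Phi(pq)W+J(p)q^2,
$$
where
$$
J(p)=\int_0^p(p-\eta)\log\Bigl(1+\frac1\eta\Bigr)\,d\eta=\frac{(1+p)^2\log(1+p)-p^2\log p-p}2.
$$

The function $q\mapsto\Phi(pq)$ vanishes at $0$. At $q=1$ it has value $1$ and derivative $\kappa=p\arsinh p=\sqrt{1+p^2}$. Its third derivative is non-positive. By the remainder formula for Hermite interpolation, on $[0,1]$ it lies below the quadratic with these three data:
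$$
\Phi(pq)\le q-(\kappa-1)q(1-q).
$$
As $(1-q)W=q$, we get
\begin{equation}\label{Fup}
\frac{\cF(\xi)}{2p}\le qW+\bigl(1-\kappa+J(p)\bigr)q^2.
\end{equation}

Finally, $\Phi(1.5)=0.989\ldots$ and $\Phi(1.51)=1.001\ldots$, so $1.5<p<1.51$. Hence $\kappa>1.8$ and $J(p)<J(1.51)=1.674\ldots<1.7$. By \eqref{FD}, \eqref{Dlow} and \eqref{Fup},
$$
\partial_t\bigl(\th(x)-\th(y)\bigr)<-\frac4{10\pi}\cdot\frac{2pq^2}\xi<-\frac18W'(\xi)\,\xi\om'(\xi).
$$
Lemma \ref{key} is proved.

\section{Moduli of faster growth are not preserved}\label{sec:opt}

We now prove the converse part of Theorem \ref{optimal}. Let $\om$ be preserved, let $f$ be smooth and periodic, and let $A,s>0$. If $Af(\cdot/s)$ has the modulus $\om$ and $sx,sy$ is a touching pair, then the derivative \eqref{der} cannot be positive. That is,
\begin{equation}\label{nec}
s\,\om'(s|x-y|)\,S_f(x,y)\le D_f(x,y).
\end{equation}
We apply this to two functions $f$. Each is constructed with compact support and then periodized with a large period. Periodization changes $S_f$ and $D_f$ at the relevant pairs as little as we wish, because $N$ and $z_2N$ are integrable at infinity.

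\smallskip
\emph{Step 1: $\xi\om'(\xi)\le C$ with an absolute constant.}
Let $f_0$ be smooth, odd, non-decreasing, concave on $[0,\infty)$, equal to the identity on $[0,\frac12]$, and constant on $[1,\infty)$. Mollifying $\sgn(z_1)\min(|z_1|,(4-|z|)_+)$, we get a smooth $1$-Lipschitz function that is odd in $z_1$, even in $z_2$, and equal to $z_1$ on the unit disc. Add to it a small non-negative bump in the first quadrant, away from its support, together with the odd reflection of this bump in $z_1$. Call the result $\psi$ and put $f=f_0\circ\psi$. Then
$$
|f(x)-f(y)|\le2f_0(|x-y|/2),
$$
with equality for $x=-y=(\eta,0)$, $0\le\eta\le1$. At these pairs only the bump contributes to the first integral in \eqref{S}. So $S_f\ge c>0$ and $D_f\le C$ there for $\frac12\le\eta\le1$.

Given $s>0$, consider $\om(2s\eta)/(2f_0(\eta))$. This ratio is non-increasing for $\eta\le\frac12$ and non-decreasing for $\eta\ge1$. It therefore attains its minimum $A$ at some $\eta\in[\frac12,1]$. The function $Af(\cdot/s)$ has the modulus $\om$ and the touching pair $\pm(s\eta,0)$. By \eqref{nec}, $s\om'(2s)\le s\om'(2s\eta)\le C$.

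\smallskip
\emph{Step 2: the sharp constant.}
Let $P=\gamma/2>p$ and $e=(1,0)$. Suppose that $f$ is odd in $z_1$, $|f|\le1$ and $f(e)=1$. The computations \eqref{S} and \eqref{D}, with $\xi=2$ and with the constant $2$ in place of $\om(2z_1)$, give $D_f(e,-e)\ge\frac4\pi$ and
$$
PS_f(e,-e)-D_f(e,-e)=2\int_{z_1>0}(-Pz_2-1)N(1-f)\,dz-\frac4\pi.
$$
For $f=\sgn(z_1)\sgn(z_2+1/P)$, the right hand side is $\frac4\pi(\Phi(P)-1)>0$. Approximate this function almost everywhere by smooth compactly supported ones that are odd in $z_1$, bounded by $1$, and equal to $1$ in a fixed neighborhood of $e$. Then multiply by $\exp(-\eps|z-e|^2|z+e|^2)$ with small $\eps$, and periodize. By dominated convergence, we obtain a smooth periodic $f$ with
\begin{equation}\label{bad}
PS_f(e,-e)>D_f(e,-e)>0,
\end{equation}
such that $f(\pm e)=\pm1$ and $|f|<1$ at all other points modulo periods.

If the theorem fails, there are preserved moduli $\om_j$ and points $\xi_j$ with $\om_j(\xi_j)\to\infty$ and $\xi_j\om_j'(\xi_j)>2P$. By scaling we may take $\xi_j=2$. By Step 1, $\om_j(\xi)/\om_j(2)\to1$ for every $\xi>0$. Minimize
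$$
\frac{\om_j(|x-y|)}{f(x)-f(y)}
$$
over the pairs with $f(x)>f(y)$. The pair $e,-e$ gives $\om_j(2)/2$, and no pair with $|x-y|>2$ gives less. The pairs with $|x-y|\le c:=1/\|\nabla f\|_\infty$ give at least $\om_j(c)$, which exceeds $\om_j(2)/2$ for large $j$. So the minimum $A_j$ is attained at a pair with $c\le|x_j-y_j|\le2$, and
$$
f(x_j)-f(y_j)\ge\frac{2\om_j(c)}{\om_j(2)}\to2.
$$
Hence $(x_j,y_j)\to(e,-e)$ modulo periods. This is a touching pair for $A_jf$, and $\om_j'(|x_j-y_j|)\ge\om_j'(2)>P$. For large $j$, \eqref{nec} contradicts \eqref{bad}. Theorem \ref{optimal} is proved.

\smallskip
To see what this means for gradient bounds, suppose that all data with $\|\th_0\|_\infty\le M$ and $\|\nabla\th_0\|_\infty\le1$ have a preserved modulus $\om$. Then $\om(2M)\ge2M$. If $2M>B$ and $\om(\xi_0)=B$, the theorem gives $2M-B\le\gamma\log(2M/\xi_0)$. Therefore
$$
\om'(0)\ge\frac B{\xi_0}\ge\frac B{2M}\,e^{(2M-B)/\gamma}.
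$$
Since $\gamma>2/\lambda$ is arbitrary, the bound $\|\nabla\th\|_\infty\le\om'(0)$ is never better than $e^{(\lambda-o(1))M}$.

\section{The lower bound: construction of the data}

The next three sections prove Theorem \ref{lower}. The principle that braided stirrers force exponential stretching is due to Boyland, Aref and Stremler \cite{BAS}. It was applied to point vortices in \cite{BSA}, and to gradient growth in externally stirred Euler flows in \cite{B}. Our stirrers are part of the solution. We keep them concentrated by means of the energy, in the spirit of Turkington \cite{T}.

If $\vt$ solves
\begin{equation}\label{nu}
\vt_t+v\cdot\nabla\vt+\nu\Lambda\vt=0,\qquad v=\nabla^\perp\Lambda^{-1}\vt,\quad\nabla^\perp=(-\partial_2,\partial_1),
\end{equation}
then $\th(x,t)=\nu^{-1}\vt(x,t/\nu)$ solves \eqref{sqg}. Let $c_0>0$ be the absolute constant in \eqref{inter} below. For large $M$, set
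$$
n=\Bigl\lceil\frac2{c_0}\log M\Bigr\rceil,\qquad L=n^3,\qquad T=2\pi nL,\qquad r=L^{-12},
$$
$$
h=\frac1{\pi r^2},\qquad\alpha=\frac r{L^2},\qquad\nu=\frac hM.
$$
Note that $\nu$ is smaller than any fixed power of $1/n$. From now on, all constants are independent of $M$.

Identify $\R^2$ with $\mathbb C$ and work on the torus $\T=\mathbb C/L\mathbb Z[i]$. On $[-\frac L2,\frac L2]^2$, the kernel of $\Lambda^{-1}$ is $G(x)=\frac1{2\pi|x|}+L^{-1}G_1(x/L)$, with $G_1$ smooth and even. Put $K=\nabla^\perp G$ and $K_0=\nabla^\perp\frac1{2\pi|x|}$. On the same square,
\begin{equation}\label{K}
|K(x)-K_0(x)|\le C|x|L^{-3},\qquad|\nabla K(x)|\le C|x|^{-3}.
\end{equation}

In the plane, point vortices of strengths $\pm1$ can travel along the paths
$$
z_+(t)=\frac{iL}4+Vt,\qquad z_-(t)=z_+(t)+i,\qquad V=-K_0(-i)=\frac1{2\pi}.
$$
During the time $T$ these paths go around the torus $n$ times. Let $\mathcal G$ be the group generated by the lattice translations and the rotation $x\mapsto ix$. All its rotation centers lie on the lines $x_2\in\frac L2\mathbb Z$. Hence distinct points in the $\mathcal G$-orbit of $z_+(t)$ are at least $L/3$ apart, and the same holds for $z_-(t)$.

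Take a smooth radial $\phi$ with $h\mathbf 1_{B(0,r-r^2)}\le\phi\le h\mathbf 1_{B(0,r)}$ and $|\nabla\phi|\le Chr^{-2}$. Take a smooth radial $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le1$, supported in $\{0.3L\le|x|\le0.4L\}$ and equal to $1$ on $\{|x|=L/3\}$. Our data are
$$
\vt_0(x)=\sum_{k=0}^3\bigl[\phi(x-i^kz_+(0))-\phi(x-i^kz_-(0))\bigr]+\alpha\zeta(x).
$$
Then $\|\th_0\|_\infty=h/\nu=M$ and $\|\nabla\vt_0\|_\infty\le Cr^{-4}$. So Theorem \ref{lower} will follow from
\begin{equation}\label{goal}
\max_{0\le t\le T}\|\nabla\vt(\cdot,t)\|_\infty>\nu^{-1}n^{-50}.
\end{equation}

The solution is $\mathcal G$-invariant. Its mean is conserved, and its $L^1$ and $L^\infty$ norms do not increase \cite{CC}. Hence its positive and negative parts satisfy
$$
0\le\vt^\pm\le h,\qquad\int_\T\vt^\pm\le4+r.
$$
Define the energies
$$
E(f)=\iint_{\T\times\T}G(x-y)f(x)f(y),\qquad E_0(f)=\iint_{\R^2\times\R^2}\frac{f(x)f(y)}{2\pi|x-y|},
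$$
and let $E_*=E_0(h\mathbf 1_{B(0,r)})$, which is a constant multiple of $1/r$. We have $E_0(\phi)\ge(1-r)^3E_*$, and the interactions between different summands of $\vt_0$ are bounded. So $E(\vt_0)\ge8E_*-C$. Equation \eqref{nu} gives $\frac d{dt}E(\vt)\ge-2\nu\|\vt\|_2^2\ge-C\nu h$. Therefore
\begin{equation}\label{energy}
E(\vt(\cdot,t))\ge8E_*-C,\qquad0\le t\le T.
\end{equation}

\section{The lower bound: motion of the vortices}

For $\rho\le1$, let $m_\rho(t)$ be the sum, over both signs, of the integrals of $\vt^\pm$ over $\T\setminus\bigcup_kB(i^kz_\pm(t),\rho)$. We shall use the elementary bound
\begin{equation}\label{hls}
\iint\frac{|f(x)||f(y)|}{|x-y|}\le\frac Cr\|f\|_1^{3/2}\qquad\text{if }|f|\le h.
\end{equation}
It follows by splitting the inner integral at $|x-y|=r\|f\|_1^{1/2}$.

\begin{lemma}\label{conc}
There is an absolute $\delta>0$ with the following property. If $t\le T$ and $m_{1/10}(t)\le\delta$, then
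$$
\vt(x,t)=\sum_{k=0}^3(f_+-f_-)(i^kx)+w(x),\qquad|w|\le h,\quad\|w\|_1\le Cr.
$$
Here $f_\pm\ge0$ have integrals $1+O(r)$ and are supported in discs $B(c_\pm,4r)\subset B(z_\pm(t),\frac18)$.
\end{lemma}

\begin{proof}
Let $\Omega_\pm\subset\R^2$ be the Voronoi cell of $z_\pm(t)$ in its $\mathcal G$-orbit. It is a fundamental domain containing $B(z_\pm,L/6)$. The function $g_\pm=\vt^\pm\mathbf 1_{\Omega_\pm}$ has integral at most $1+r$.

Since $G\ge-C$, we have $E(\vt)\le E(\vt^+)+E(\vt^-)+C$. In $E(\vt^\pm)$, the pairs with $|x-y|\ge1$ contribute at most $C$. If $|x-y|<1$ and $x,y$ lie in different cells, then both points are outside the unit discs around the orbit. By \eqref{hls},
$$
E(\vt)\le4E_0(g_+)+4E_0(g_-)+\frac{C\mu}r,\qquad\mu=r+m_1^{3/2}.
$$

Let $\Delta$ be a disc of radius $r'=r\sqrt{1+r}$. For any non-negative radially non-increasing kernel $k$, the Riesz rearrangement inequality and the bathtub principle \cite{LL} give
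\begin{equation}\label{riesz}
\iint k(x-y)g_\pm(x)g_\pm(y)\le h^2\iint_{\Delta\times\Delta}k(x-y).
\end{equation}
In particular $E_0(g_\pm)\le E_*+C$. Together with \eqref{energy}, this yields $E_0(g_\pm)\ge E_*-C\mu/r$ for each sign.

Now use \eqref{riesz} with $k(x)=(\frac1{|x|}-\frac1{2r'})_+$. As $\Delta$ has diameter $2r'$, the right hand side is $2\pi E_*-\frac1{2r'}+O(1)$. Subtracting this inequality from the lower bound for $2\pi E_0(g_\pm)$ and multiplying by $2r'$, we obtain
$$
\iint\min\Bigl(1,\frac{2r'}{|x-y|}\Bigr)g_\pm(x)g_\pm(y)\ge1-C\mu.
$$
Hence $\int g_\pm\ge1-C\mu$ and $\iint_{|x-y|\ge4r}g_\pm(x)g_\pm(y)\le C\mu$. So there is a point $c_\pm$ such that $g_\pm$ has integral at most $C\mu$ outside $B(c_\pm,4r)$.

If $\delta$ is small, this disc must meet $B(z_\pm,\frac1{10})$, and thus lies in $B(z_\pm,\frac18)$. It follows that $m_1\le C(r+m_1^{3/2})$. As $m_1\le\delta$, we conclude that $m_1\le Cr$ and $\mu\le Cr$. It remains to take $f_\pm=\vt^\pm\mathbf 1_{B(c_\pm,4r)}$.
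\end{proof}

We call the eight discs $B(i^kc_\pm,4r)$ the \emph{cores}. Let $X_t:\R^2\to\R^2$ be the flow of $v$.

\begin{lemma}\label{rod}
There is a point $x_*$ such that $|X_t(x_*)-z_+(t)|<1$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We first locate the cores. Since $m_{1/10}(0)=0$, there is a maximal interval $[0,T']\subset[0,T]$ on which $m_{1/10}\le\delta$. Fix a smooth $\varphi:\R^2\to\R^2$ with $\varphi(x)=x$ for $|x|\le\frac14$ and $\varphi(x)=0$ for $|x|\ge\frac12$. Put
$$
a_\pm(t)=z_\pm(t)\pm\int\varphi(x-z_\pm(t))\,\vt(x,t)\,dx.
$$
Then $a_\pm(0)=z_\pm(0)$, and Lemma \ref{conc} gives $a_\pm=c_\pm+O(r)$ on $[0,T']$.

Differentiate $a_\pm$ in time. The two terms containing $V$ cancel up to $O(r)$, and the dissipation contributes $O(\nu)$. Since $K$ is odd,
$$
\dot a_\pm=\pm\frac12\iint\bigl[\nabla\varphi(x-z_\pm)-\nabla\varphi(y-z_\pm)\bigr]K(x-y)\,\vt(x)\vt(y)+O(r).
$$
The kernel here is $O(1/|x-y|)$. It is bounded when $x$ or $y$ belongs to a core, because $\nabla\varphi(\cdot-z_\pm)$ is constant on the $\frac18$-neighborhood of each core. Insert the decomposition of Lemma \ref{conc}. The terms linear in $w$ are $O(r)$, and the quadratic one is $O(r^{1/2})$ by \eqref{hls}. What remains is the action of the other seven cores on the core at $c_\pm$. For the upper sign,
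$$
\dot a_+=-K(a_+-a_-)+\sum_{k=1}^3\bigl[K(a_+-i^ka_+)-K(a_+-i^ka_-)\bigr]+O(r^{1/2}),
$$
and the lower sign is similar. By \eqref{K}, in both cases
$$
\dot a_\pm=-K_0(a_+-a_-)+O(L^{-3}).
$$
Subtracting these two equations and then substituting back, we get successively
\begin{equation}\label{track}
\begin{gathered}
|a_+-a_-+i|\le CTL^{-3},\qquad|\dot a_\pm-V|\le CTL^{-3},\\
|a_\pm-z_\pm|\le CT^2L^{-3}\le C/n.
\end{gathered}
\end{equation}
Thus the cores lie in the discs $B(i^kz_\pm,\frac1{10})$, and $m_{1/10}\le Cr<\delta$ on $[0,T']$. By continuity, $T'=T$.

Next we find a particle that follows the core. We do not control $v$ pointwise, so we average over particles (compare \cite{DEJ}). In the frame of the ideal vortex pair, the velocity is
$$
U(x)=K_0(x)-K_0(x-i)-V=\nabla^\perp\Psi,\qquad\Psi=\frac1{2\pi}\Bigl(\frac1{|x|}-\frac1{|x-i|}+x_2\Bigr).
$$
Since $\Psi\to+\infty$ at the origin, composing $\Psi$ with a cutoff gives a fixed smooth function $F$, supported in $B(0,\frac14)$ and equal to $1$ near $0$, with $U\cdot\nabla F=0$. On the support of $\nabla F$, Lemma \ref{conc}, \eqref{K} and \eqref{track} give
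$$
v(a_++x)-\dot a_+=U(x)+O(TL^{-3})+(K*w)(a_++x).
$$
The Riesz transforms are bounded on $L^{4/3}(\T)$ with norm independent of $L$. Hence $\|K*w\|_{4/3}\le Cr^{3/4}h^{1/4}\le CL^{-3}$. As $X_t$ preserves area,
$$
\int_{\R^2}\int_0^T\Bigl|\frac d{dt}F\bigl(X_t(x)-a_+(t)\bigr)\Bigr|\,dt\,dx\le CT^2L^{-3}\le\frac Cn.
$$
The set $\{F=1\}$ has a fixed positive area. So there is a point $x_*$ with $F(X_t(x_*)-a_+(t))\ge\frac12$ for all $t\le T$. By \eqref{track}, it has the required property.
\end{proof}

\section{The lower bound: stretching of the level lines}

The quotient $\Sigma=\R^2/\mathcal G$ is a sphere with three cone points, the images of $0$, $\frac L2$ and $\frac{(1+i)L}2$. Let $\Sigma'$ be their complement. The flow $X_t$ commutes with $\mathcal G$, so it descends to an isotopy of $\Sigma$ that fixes the cone points. We regard $x_*$ as a fourth marked point.

Recall that dragging $x_*$ along a loop $\ell\subset\Sigma'$, by an isotopy fixing the other three points, ends in a map whose isotopy class relative to all four points depends only on the homotopy class of $\ell$. Denote this class by $\Pi_\ell$. We use two classical results.
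\begin{itemize}
\item If $\ell$ is not freely homotopic in the thrice punctured sphere to a point or to a power of a loop around a puncture, then $\Pi_\ell$ is pseudo-Anosov (Kra \cite{Kra}; see also \cite[Chapter 14]{FM}).
\item If $\Pi$ is pseudo-Anosov and $\gamma$ is an essential simple closed curve, then the geometric intersection numbers satisfy $\lim_n\iota(\Pi^n\gamma,\gamma)^{1/n}>1$ (Thurston; see \cite[Chapter 14]{FM}).
\end{itemize}

Let $\ell$ be the projection of the segment $[x_*,x_*+L]$. Its deck transformation is a translation, which has infinite order. Contractible loops and powers of loops around punctures have deck transformations of finite order. So $\Pi_\ell$ is pseudo-Anosov.

Let $\gamma$ be the projection of the circle $|x|=L/3$. It separates $0$ and $x_*$ from the other two marked points, so it is essential. After we rescale by $L$ and move $x_*$ to the nearby point $iL/4$, this configuration does not depend on $M$. Hence there is an absolute $c_0>0$ such that
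\begin{equation}\label{inter}
\iota(\Pi_\ell^n\gamma,\gamma)\ge e^{c_0n}\qquad\text{for all large }n.
\end{equation}

By Lemma \ref{rod}, the trajectory of $x_*$ stays in the strip $|x_2-\frac L4|<1$, which contains no rotation centers. It ends within distance $1$ of $z_+(0)+nL$. Let $Y$ be a diffeomorphism of $\Sigma$, supported in the projection of $B(z_+(0),2)$, that takes $X_T(x_*)$ back to $x_*$. Then $Y\circ X_T$ represents $\Pi_\ell^n$, and $Y$ fixes $\gamma$ pointwise.

Suppose now that \eqref{goal} fails, so that $\|\nabla\vt\|_\infty\le H:=\nu^{-1}n^{-50}$ on $[0,T]$. We claim that $\vt$ is then almost constant along every trajectory. Let $\vt_\eps$ be the mollification of $\vt$ at scale $\eps=\nu^2$, and note that $\log(L/\eps)\le Cn$. The standard estimates for a periodic Lipschitz function are
$$
\|\Lambda\vt_\eps\|_\infty\le CH\log\frac L\eps,\qquad\sup_{|x-y|\le\eps}|v(x)-v(y)|\le CH\eps\log\frac L\eps.
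$$
(The second is the Lemma of \cite{KNV} for the modulus $H\min(\xi,L)$.) They give
$$
|(\partial_t+v\cdot\nabla)\vt_\eps|\le|v\cdot\nabla\vt_\eps-(v\cdot\nabla\vt)_\eps|+\nu|\Lambda\vt_\eps|\le Cn(H^2\eps+\nu H)\le Cn^{-49}.
$$
We also have $|\vt_\eps-\vt|\le H\eps\le\nu$, $T=2\pi n^4$ and $\alpha=n^{-42}$. Therefore
$$
|\vt(X_T(x),T)-\vt_0(x)|\le Cn^{-45}<\frac\alpha4\qquad\text{for all }x.
$$

Let $\mathcal A\subset\Sigma$ be the projection of $\{L/3\le|x|\le0.4L\}$. This is an annulus without marked points. The function $\vt(\cdot,T)$ is greater than $\frac{3\alpha}4$ on one boundary component of $X_T(\mathcal A)$ and less than $\frac\alpha4$ on the other. Hence, for every regular value $b\in(\frac\alpha4,\frac{3\alpha}4)$, the level set $\{\vt(\cdot,T)=b\}$ contains a simple closed curve $\gamma_b$ isotopic to $X_T(\gamma)$ within $X_T(\mathcal A)$. By \eqref{inter},
$$
\#(\gamma_b\cap\gamma)=\#(Y\gamma_b\cap\gamma)\ge e^{c_0n}\ge M^2\ge\nu^{-2}.
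$$
By Sard's theorem this holds for almost all $b$ in the interval. Integrating in $b$, we see that the total variation of $\vt(\cdot,T)$ along $\gamma$ is at least $\frac\alpha2\nu^{-2}$. The length of $\gamma$ is less than $L$, so
$$
\|\nabla\vt(\cdot,T)\|_\infty\ge\frac{\alpha}{2L\nu^2}=\frac12\nu^{-2}n^{-45}>H.
$$
This contradiction proves \eqref{goal}, and with it Theorem \ref{lower}.

\section{Concluding remarks}

For large $M$ we have shown that
$$
M(\log M)^{-C}\le\Gamma(M)\le e^{\lambda M}.
$$
One would most like to know whether $\Gamma(M)$ really grows exponentially, and we have not been able to decide this. Theorem \ref{optimal} does not settle it. Its proof uses data that are nearly extremal at one scale and one instant, whereas exponential growth would require a single solution to steepen through a number of dyadic scales proportional to $M$. The theorem does show that any bound $e^{\lambda'M}$ with $\lambda'<\lambda$ needs more information than a preserved modulus of continuity carries.

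In our example, the scalar is stretched at a rate set by the initial vortices until the dissipation intervenes. We expect that a lower bound with a higher power of $M$ requires the solution to create new, faster vortices.

\section{Appendix}

\begin{proof}[Proof of \eqref{rep}]
Consider the region $\{w=s+i\beta:|\beta|<\pi,\ s>-\beta\cot\beta\}$. For $\beta\ne0$ we have $\operatorname{Im}(we^w)=e^s\sin\beta\,(s+\beta\cot\beta)\ne0$ there. So, for $\xi>0$, the only pole of $(we^w-\xi)^{-1}$ in the region is the real point $W(\xi)$, and its residue is $W'(\xi)$. On the boundary $w(\beta)=-\beta\cot\beta+i\beta$ we have $we^w=-a(\beta)$. The function decays exponentially as $s\to+\infty$, and the positive orientation corresponds to decreasing $\beta$. Thus
$$
W'(\xi)=\frac1{2\pi i}\int_{-\pi}^\pi\frac{w'(\beta)\,d\beta}{\xi+a(\beta)}=\frac1\pi\int_0^\pi\frac{d\beta}{\xi+a(\beta)},
$$
because $a$ is even and $\operatorname{Re}w'$ is odd. It remains to integrate in $\xi$.
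\end{proof}

\begin{proof}[Proof of \eqref{elem}]
The difference of the two sides is unchanged under $X\mapsto1/X$, so we may assume $X<1$. The midpoint and trapezoid rules for the convex function $1/s$ give
$$
\log\frac1X\ge\frac{2(1-X)}{1+X},\qquad\log(1+X)\le\frac{X(2+X)}{2(1+X)}.
$$
Consequently,
$$
\frac{X^2\log X}{X^2-1}+\frac X{(1+X)^2}-\log(1+X)\ge\frac{2X^2+X}{(1+X)^2}-\frac{X(2+X)}{2(1+X)}=\frac{X^2(1-X)}{2(1+X)^2}\ge0.
$$
The case $X=1$ follows by continuity.
\end{proof}

\end{document}
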